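\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Long cycles of a Markoff automorphism]{Long cycles of a Markoff
automorphism from a single hyperbola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cerbu, Gunther, Magee and Peilen
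that a pseudo-Anosov $g\in\Out(\F_2)$ with dominant eigenvalue $\lambda$
has an orbit of length at least $\log p/\log|\lambda|+O_g(1)$ on the
$\FF_p$-points of
\[
\X_\kappa:\ x^2+y^2+z^2=xyz+2+\kappa,
\]
uniformly in $\kappa$. The proof looks only at $p-1$ points in the plane
$y=5/2$. Among these, the points fixed by $g^n$ are roots of a polynomial
in one variable of degree $O_g(|\lambda|^n)$, which is nonzero because its
leading coefficient is a power of $2$. We also shorten the proof of the same
authors' criterion for $\Out(\F_2)$ to act by even permutations on Markoff
triples modulo $p$, taken up to sign changes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ be an integer and consider the cubic surface
\begin{equation}\label{eq:surface}
\X_\kappa:\ x^2+y^2+z^2=xyz+2+\kappa .
\end{equation}
The Markoff equation is the case $\kappa=-2$. The symmetries of these
surfaces come from the free group $\F_2=\langle X,Y\rangle$. By a classical
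result of Fricke, for each $w\in\F_2$ the trace of $w(A,B)$, with
$A,B\in\SL_2$, is an integer polynomial in $\tr A$, $\tr B$ and $\tr AB$.
This follows from the Cayley--Hamilton identity and holds over every field.
The class $h\in\Out(\F_2)$ of an automorphism
$\Phi:(X,Y)\mapsto(w_1,w_2)$ thereby defines a polynomial map with
\begin{equation}\label{eq:action}
h(\tr A,\tr B,\tr AB)=
\bigl(\tr w_1(A,B),\ \tr w_2(A,B),\ \tr (w_1w_2)(A,B)\bigr).
\end{equation}
These maps give an action of $\Out(\F_2)$ on each $\X_\kappa$ (see
\cite{Goldman}), and so they permute $\X_\kappa(\FF_p)$ for each prime $p$.
Nielsen \cite{Nielsen} showed that abelianization identifies $\Out(\F_2)$
with $\GL_2(\Z)$. The columns of the matrix of $h$ are the exponent sums of
$w_1$ and $w_2$. An element is \emph{pseudo-Anosov} if its matrix has an
eigenvalue of modulus greater than $1$.

Cerbu, Gunther, Magee and Peilen \cite{CGMP} asked how the longest orbit of
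a fixed pseudo-Anosov element on $\X_\kappa(\FF_p)$ grows with $p$. They
proved two theorems, and the purpose of this paper is to give simpler proofs
of both.

The first is a preliminary result about the whole group when $\kappa=-2$.
Let $N$ be the group of order $4$ that changes the signs of an even number
of coordinates. Let $\Y_{-2}(\FF_p)$ be the set of $N$-orbits in
$\X_{-2}(\FF_p)\setminus\{(0,0,0)\}$, and let $H(p)$ be the group of
permutations of this set induced by $\Out(\F_2)$.

\begin{thm}[{\cite[Theorem 1.2]{CGMP}}]\label{thm:parity}
For a prime $p>3$, every element of $H(p)$ is even if and only if
$p\equiv3\pmod{16}$.
\end{thm}

Building on the work of Bourgain, Gamburd and Sarnak \cite{BGS} on
transitivity, Meiri and Puder \cite{MP} showed that $H(p)$ is the
alternating or the symmetric group for a set of primes of density $1$.
Theorem \ref{thm:parity} decides between the two.

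We come to the main theorem. A general result of Silverman
\cite[Theorem 3(a)]{Silverman} supplies orbits of length at least
$(\log p)^{1-\epsilon}$ for a set of primes of analytic density $1$. For
the surfaces \eqref{eq:surface} more is true.

\begin{thm}[{\cite[Theorem 1.5]{CGMP}}]\label{thm:main}
Let $g\in\Out(\F_2)$ be pseudo-Anosov, and let $\lambda$ be its eigenvalue
with $|\lambda|>1$. There is a constant $C_g$, depending only on $g$, such
that for all $\kappa\in\Z$ and all primes $p\geq5$, the longest orbit of $g$
on $\X_\kappa(\FF_p)$ has length at least
\[
\frac{\log p}{\log|\lambda|}-C_g .
\]
\end{thm}

The proof in \cite{CGMP}, which is the only earlier one we know of, bounds
the number of fixed points of $g^n$ on the whole surface. It eliminates $z$
from two of the fixed point equations, and most of the work goes into
showing that the resulting determinant is not zero. Its leading term is
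computed on the Cayley cubic $\X_2$ with Chebyshev polynomials, and then
shown to be independent of $\kappa$ through degree estimates for Fricke's
polynomials. A Schwartz--Zippel argument and an estimate of
$|\X_\kappa(\FF_p)|$ complete the proof. De Courcy-Ireland and Magee
\cite[\S3]{dCIM} later gave a heuristic in which one coordinate is held
constant. They point out that the resulting polynomial in one variable might
vanish identically, and their proofs rely on the bound from \cite{CGMP}.

From \cite{CGMP} we keep the plan of counting fixed points of powers of $g$,
and the use of words in which each letter has exponents of one sign. The
difference is that we count only on the conic $y=5/2$. This conic need not
be invariant: it is enough that one of its points has a long period. Along
it we can take $B$ to be a constant diagonal matrix, and $A$ to be a
function of one parameter whose leading coefficient is also diagonal.
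Leading coefficients of traces can then be read off at sight, for every
$\kappa$. None of the steps listed in the previous paragraph is needed, and
small powers of $g$ require no separate treatment.

The two ingredients have precedents. For the Markoff surface, our
parametrization of the conic is the one in \cite[\S2.1]{BGS}. In
characteristic zero it is well known that the degree of the trace of a
simple curve in a twist parameter is an intersection number; see Charles and
March\'e \cite[Theorem 5.1]{CM}, and the related top term formulas of Keen
and Series \cite{KS} and Maloni and Series \cite{MS}. We prove directly what
we use.

Theorem \ref{thm:parity} is proved in Section \ref{sec:parity} and Theorem
\ref{thm:main} in Section \ref{sec:main}. The two sections are independent.

\section{Proof of Theorem \ref{thm:parity}}\label{sec:parity}

The automorphisms sending $(X,Y)$ to $(X^{-1},Y)$, $(Y,X)$ and
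$(X^{-1},XY)$ generate $\Out(\F_2)$. They act as
\[
m(x,y,z)=(x,y,xy-z)
\]
and as the coordinate transpositions $(1\,2)$ and $(2\,3)$, which are
conjugate. So, as in \cite{CGMP}, it suffices to find the signs of $m$ and
$(1\,2)$. That paper counts their $2$-cycles exactly, using Carlitz's
formula for $|\X_{-2}(\FF_p)|$. We instead use each of these commuting
involutions to pair off the $2$-cycles of the other.

Let $\chi$ be the Legendre symbol and $Q$ the set of nonzero squares in
$\FF_p$. For $a\neq0$, the conic $au^2+v^2=1$ has $p+1$ projective points.
Of these, $1+\chi(-a)$ are at infinity and $3+\chi(a)$ are affine with
$uv=0$. Hence
\begin{equation}\label{eq:q}
q(a):=\#\{(\alpha,\gamma)\in Q^2: a\alpha+\gamma=1\}
=\frac{p-3-\chi(a)-\chi(-a)}{4}.
\end{equation}

When $xy\neq0$, completing the square turns the Markoff equation into
\begin{equation}\label{eq:square}
\alpha+\beta+s^2=1,\qquad\text{where}\quad
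(\alpha,\beta,s)=\Bigl(\frac4{x^2},\ \frac4{y^2},\ 1-\frac{2z}{xy}\Bigr).
\end{equation}
Each solution $(\alpha,\beta,s)\in Q\times Q\times\FF_p$ comes from exactly
one $N$-orbit. In these coordinates $m$ negates $s$, and $(1\,2)$ exchanges
$\alpha$ and $\beta$.

\smallskip
\noindent\textbf{The sign of $m$.} If $xy=0$ then $m(x,y,z)=(x,y,-z)$ lies
in the $N$-orbit of $(x,y,z)$. So, putting $\gamma=s^2$, the $2$-cycles of
$m$ on $\Y_{-2}(\FF_p)$ correspond to the triples
$(\alpha,\beta,\gamma)\in Q^3$ with sum $1$. Exchanging $\alpha$ and $\beta$
pairs these off, apart from the $q(2)$ triples with $\alpha=\beta$. For
$p\equiv1,3,5,7\pmod 8$, formula \eqref{eq:q} gives
$4q(2)=p-5,\ p-3,\ p-1,\ p-3$ respectively. Thus $m$ is even exactly when
$p\equiv3\pmod8$.

\smallskip
\noindent\textbf{The sign of $(1\,2)$.} We may now assume $p\equiv3\pmod8$.
Since $-1\notin Q$, the origin is the only point of $\X_{-2}(\FF_p)$ with
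$xy=0$. So the $2$-cycles of $(1\,2)$ correspond to the solutions
$(\{\alpha,\beta\},s)$ of \eqref{eq:square} with $\alpha\neq\beta$. Negating
$s$ pairs these off, apart from those with $s=0$. Since $2\notin Q$, the
equation $\alpha+\beta=1$ forces $\alpha\neq\beta$, so there are
$q(1)/2=(p-3)/8$ of the latter. This number is even exactly when
$p\equiv3\pmod{16}$. \qed

\section{A lower bound for the longest orbit}\label{sec:main}

\subsection{Preliminaries on the free group}

The following lemma is a weak form of a classical fact
\cite{OZ}, \cite[Prop.~3.5]{PP}. It needs only Euclid's algorithm.

\begin{lem}\label{lem:word}
Let $h\in\GL_2(\Z)$ have second column $(b,d)^T$. Then $h$ has a
representative $\Phi\in\Aut(\F_2)$ such that $\Phi(Y)$ is a product, in some
order, of $|b|$ copies of $X^{\epsilon}$ and $|d|$ copies of $Y^{\delta}$,
for fixed $\epsilon,\delta\in\{\pm1\}$.
\end{lem}

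\begin{proof}
After composing with $(X,Y)\mapsto(X^{\pm1},Y^{\pm1})$ we may assume
$b,d\geq0$. As $b$ and $d$ are coprime, Euclid's algorithm gives
$(b,d)^T=M(0,1)^T$, where $M$ is a product of copies of $\smat1101$ and
$\smat0110$. These matrices are represented by $(X,Y)\mapsto(X,XY)$ and
$(X,Y)\mapsto(Y,X)$, so $M$ has a representative $\Psi$ for which $\Psi(Y)$
contains no inverse letters. The matrix $M^{-1}h$ has the form
$\smat{\pm1}0k1$ and is represented by $\Theta:(X,Y)\mapsto(X^{\pm1}Y^k,Y)$.
Take $\Phi=\Psi\circ\Theta$. Then $\Phi(Y)=\Psi(Y)$ has no inverse letters
and has exponent sums $b$ and $d$.
\end{proof}

\subsection{Fixed points on a hyperbola}

Let $p\geq5$ be prime and put $\sigma=(17-4\kappa)/9\in\FF_p$. For
$t\in\FF_p^\times$ define two matrices of determinant $1$,
\[
A_t=\begin{pmatrix}t&1\\ \sigma-1&\sigma/t\end{pmatrix},\qquad
B=\begin{pmatrix}2&0\\0&1/2\end{pmatrix},
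\]
and the point
\[
P_t=(\tr A_t,\ \tr B,\ \tr A_tB)
=\Bigl(t+\frac\sigma t,\ \frac52,\ 2t+\frac\sigma{2t}\Bigr).
\]
At $(x,y,z)=P_t$ we have $z-x/2=3t/2$ and $z-2x=-3\sigma/(2t)$. The first
equation shows that $P_t$ determines $t$. Together they give
\[
x^2+y^2+z^2-xyz=\frac{25}4+\Bigl(z-\frac x2\Bigr)(z-2x)
=\frac{25-9\sigma}{4}=2+\kappa .
\]
So the $P_t$ are $p-1$ distinct points of $\X_\kappa(\FF_p)$. This includes
the case $\sigma=0$, in which the hyperbola degenerates.

\begin{lem}\label{lem:fixed}
Let $h\in\GL_2(\Z)$ have second column $(b,d)^T$ with $b\neq0$. Then $h$
fixes at most $2|b|$ of the points $P_t$.
\end{lem}

\begin{proof}
Take $\Phi$ from Lemma \ref{lem:word}. One of the two words
$w=\Phi(Y)^{\pm1}$ contains $|b|$ copies of $X$ and no $X^{-1}$. Inversion
preserves traces in $\SL_2$, so by \eqref{eq:action} the second coordinate
of $h(P_t)$ is $\tr w(A_t,B)$. Hence if $h$ fixes $P_t$, then $t$ is a root
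of
\[
f(t)=t^{|b|}\Bigl(\tr w(A_t,B)-\frac52\Bigr)
=\tr w(tA_t,B)-\frac52\,t^{|b|}.
\]
Now $tA_t$ is a quadratic polynomial in $t$ with leading coefficient
$E=\smat1000$. So $f$ is a polynomial of degree at most $2|b|$, and since
$|b|<2|b|$, its coefficient of $t^{2|b|}$ is $\tr w(E,B)$. The matrices $E$
and $B$ commute, $E^2=E$, and $X$ occurs in $w$. Therefore
\[
\tr w(E,B)=\tr(EB^{\pm d})=2^{\pm d}\neq0 .
\]
Thus $f$ has degree exactly $2|b|$, and so has at most $2|b|$ roots.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $b_n$ be the upper right entry of $g^n$. For $n\geq1$ we have
$b_n\neq0$, because a triangular matrix in $\GL_2(\Z)$ has all its
eigenvalues in $\{\pm1\}$. Since $g$ is diagonalizable, with eigenvalues
$\lambda$ and $\pm\lambda^{-1}$, we also have $|b_n|\leq K|\lambda|^n$ for
some $K$ depending only on $g$.

Let $L$ be the length of the longest orbit of $g$ on $\X_\kappa(\FF_p)$.
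Each of the $p-1$ points $P_t$ is fixed by one of $g,g^2,\dots,g^L$, so
Lemma \ref{lem:fixed} gives
\[
\frac p2\ \leq\ p-1\ \leq\ \sum_{n=1}^{L}2|b_n|\ \leq\
\frac{2K|\lambda|}{|\lambda|-1}\,|\lambda|^{L}.
\]
Taking logarithms proves the theorem, with a constant that depends only
on~$g$.~\qed

\begin{rem}
Although the theorem does not require it, the same argument bounds the fixed
points on the whole surface (compare \cite[Lemma 3.9]{CGMP}). Let
$y\in\FF_p$ with $y^2\neq4$ and $y^2\neq2+\kappa$. Write $y=\eta+\eta^{-1}$
with $\eta\in\FF_{p^2}$, and take $B=\mathrm{diag}(\eta,\eta^{-1})$ and
$\sigma=(y^2-2-\kappa)/(y^2-4)$. Every point $(x,y,z)$ of $\X_\kappa(\FF_p)$
with this second coordinate equals $(\tr A_t,\tr B,\tr A_tB)$ for
$t=(z-\eta^{-1}x)/(\eta-\eta^{-1})\in\FF_{p^2}^\times$. The proof of Lemma
\ref{lem:fixed} applies with leading coefficient $\eta^{\pm d}$. The at most
four excluded values of $y$ carry at most $2p$ points each. So any $h$ with
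$b\neq0$ has at most $(2|b|+8)p$ fixed points on $\X_\kappa(\FF_p)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BGS}
J. Bourgain, A. Gamburd and P. Sarnak,
\emph{Markoff surfaces and strong approximation: 1},
arXiv:1607.01530.

\bibitem{CGMP}
A. Cerbu, E. Gunther, M. Magee and L. Peilen,
\emph{The cycle structure of a Markoff automorphism over finite fields},
J. Number Theory \textbf{211} (2020), 1--27. Numbering as in
arXiv:1610.07077.

\bibitem{CM}
L. Charles and J. March\'e,
\emph{Multicurves and regular functions on the representation variety of a
surface in $SU(2)$},
Comment. Math. Helv. \textbf{87} (2012), 409--431. Numbering as in
arXiv:0901.3064.

\bibitem{dCIM}
M. de Courcy-Ireland and M. Magee,
\emph{Kesten--McKay law for the Markoff surface mod $p$},
Ann. H. Lebesgue \textbf{4} (2021), 227--250. We refer to the version of
October 2018, arXiv:1811.00113.

\bibitem{Goldman}
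W. M. Goldman,
\emph{The modular group action on real $SL(2)$-characters of a one-holed
torus},
Geom. Topol. \textbf{7} (2003), 443--486.

\bibitem{KS}
L. Keen and C. Series,
\emph{Pleating coordinates for the Maskit embedding of the Teichm\"uller
space of punctured tori},
Topology \textbf{32} (1993), 719--749.

\bibitem{MS}
S. Maloni and C. Series,
\emph{Top terms of polynomial traces in Kra's plumbing construction},
Algebr. Geom. Topol. \textbf{10} (2010), 1565--1607.

\bibitem{MP}
C. Meiri and D. Puder,
\emph{The Markoff group of transformations in prime and composite moduli},
with an appendix by D. Carmon,
Duke Math. J. \textbf{167} (2018), 2679--2720.

\bibitem{Nielsen}
J. Nielsen,
\emph{Die Isomorphismen der allgemeinen, unendlichen Gruppe mit zwei
Erzeugenden},
Math. Ann. \textbf{78} (1917), 385--397.

\bibitem{OZ}
R. P. Osborne and H. Zieschang,
\emph{Primitives in the free group on two generators},
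Invent. Math. \textbf{63} (1981), 17--24.

\bibitem{PP}
O. Parzanchevski and D. Puder,
\emph{Stallings graphs, algebraic extensions and primitive elements in
$F_2$},
Math. Proc. Cambridge Philos. Soc. \textbf{157} (2014), 1--11.

\bibitem{Silverman}
J. H. Silverman,
\emph{Variation of periods modulo $p$ in arithmetic dynamics},
New York J. Math. \textbf{14} (2008), 601--616.

\end{thebibliography}

\end{document}
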